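# The bridge index of twist positive links, by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Himeno used knot Floer homology to prove that a knot which is the closure of a positive $n$-braid containing a full twist has bridge index $n$. We give a short proof using only the classical presentations of the knot group and linear algebra over $\mathbb F_2$. The proof also applies to links, and shows that the link group cannot be generated by fewer than $n$ meridians.

## 1. Introduction

Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators of the braid group, and let $\Delta^2=(\sigma_1\cdots\sigma_{n-1})^n$ be the full twist. A link is *twist positive on $n$ strands* if it is the closure of a braid
$$\beta=\Delta^2\sigma_{i_1}\cdots\sigma_{i_\ell},\qquad \ell\ge 0.$$
The *meridional rank* $\operatorname{mr}(K)$ of a link $K$ is the least number of meridians that generate $\pi_1(S^3\setminus K)$.

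**Theorem.** *If $K$ is a twist positive knot or link on $n$ strands, then*
$$\operatorname{mr}(K)=\operatorname{bridge}(K)=\operatorname{braid}(K)=n.$$
*In particular, the twisted torus knot $T(p,q;r,s)$ with $0<r<p<q$ and $s\ge0$ has bridge index $p$.*

### Previous results

The equality $\operatorname{braid}(K)=n$ is due to Morton and Franks–Williams [Mo, FW]. The bridge index was determined by Schubert [Sc] for torus knots, by Bowman–Taylor–Zupan [BTZ] for twisted torus knots with $|s|$ large, and by Krishna–Morton [KM] for twist positive L-space knots.

Himeno [Hi] proved that $\operatorname{bridge}(K)=n$ for all twist positive knots, and his is the only proof I know of. It combines three ingredients:

- the Juhász–Miller–Zemke inequality $\operatorname{Ord}(K)\le\operatorname{bridge}(K)-1$ for the knot Floer torsion order, proved with cobordism maps [JMZ];
- the Feller–Krcatovich estimates for the Upsilon invariant, which use its values on torus knots and the slice genus of positive braid closures [FK];
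- an argument in $\mathrm{CFK}^\infty(K)$ that deduces $\operatorname{Ord}(K)\ge n-1$ from those estimates.

The meridional rank conjecture of Cappell and Shaneson asks whether $\operatorname{mr}=\operatorname{bridge}$ always holds. Rost and Zieschang proved it for torus links [RZ]. See [GGLW] for a recent account of the known cases.

### What is new

The proof below uses no Floer homology, four-dimensional topology or knot polynomials, and it does not assume the result for torus knots. It also gives more than [Hi]: it covers links, and it proves the meridional rank conjecture for all twist positive links. To my knowledge both extensions are new. It does not recover Himeno's bound on $\operatorname{Ord}(K)$ or his additional remark on quasipositive braids.

The idea is to let the link group act on Laurent polynomials with coefficients in $\mathbb F_2^n$. Being fixed by a meridian imposes about one linear condition per coefficient, so fewer than $n$ meridians have a common nonzero fixed vector. But one element of the group acts as multiplication by $t$, which fixes no nonzero vector.

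Bounding meridional rank by counting fixed vectors is a known idea, used with finite-dimensional representations by Cornwell [Co]; compare the Coxeter quotients of [BBK]. Describing positive braids by sequences of flags goes back to Deligne and Broué–Michel [De, BM]. The move in Lemma 2 is a version of the braid group actions of Fraser and Goncharov–Shen [Fr, GS]. Factoring an operator along flags, as in Lemma 1, was suggested by Brady–Watt [BW]. No result from these papers is needed.

### The two classical facts we use

**(A)** The group of a link with a $b$-bridge presentation is generated by $b$ meridians, one for each bridge. A closed $n$-braid has an $n$-bridge presentation. Hence $\operatorname{mr}\le\operatorname{bridge}\le\operatorname{braid}$.

**(B)** (Artin; see [Bi, Theorem 2.2].) The braid group acts on the free group $\Gamma=\langle x_1,\dots,x_n\rangle$ by
$$\sigma_i:\quad x_i\mapsto x_ix_{i+1}x_i^{-1},\qquad x_{i+1}\mapsto x_i,\qquad x_j\mapsto x_j\quad(j\ne i,i+1).$$
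The group of the closure of $\beta$ is $G=\langle x_1,\dots,x_n\mid \beta(x_i)=x_i\text{ for all }i\rangle$. Its meridians are the conjugates of the $x_i^{\pm1}$.

We compose automorphisms as functions. Other conventions mirror or reverse the link, which does not affect the theorem.

Put $y_0=1$ and $y_i=x_1\cdots x_i$. Then $y_1,\dots,y_n$ is a basis of $\Gamma$. The generator $\sigma_i$ sends $y_i$ to $y_{i+1}y_i^{-1}y_{i-1}$ and fixes the other $y_j$. As is well known,
$$\Delta^2(w)=y_nwy_n^{-1}\qquad(w\in\Gamma).$$
Indeed, if we set $y_{i+n}=y_ny_i$, then $\sigma_1\cdots\sigma_{n-1}$ sends $y_i$ to $y_{i+1}y_1^{-1}$, so its $n$th power sends $y_i$ to $y_{i+n}y_n^{-1}$.

## 2. Representations from chains of flags

Let $U=\mathbb F_2^n$ and $V=U[t,t^{-1}]=\bigoplus_{m\in\mathbb Z}Ut^m$. Superscripts on flags and subspaces are indices. Given splittings $U=A^m\oplus B^m$ for all $m\in\mathbb Z$, define a linear map $[A,B]\colon V\to V$ by
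$$(a+b)\,t^m\longmapsto a\,t^m+b\,t^{m+1}\qquad(a\in A^m,\ b\in B^m).$$

A *flag* $P$ is a sequence of subspaces $P_0\subset P_1\subset\dots\subset P_n=U$ with $\dim P_d=d$. Flags $P$ and $Q$ are *opposite* if $U=P_d\oplus Q_{n-d}$ for all $d$. A *chain* is a sequence of flags $F=(F^j)_{j\in\mathbb Z}$ in which consecutive flags are opposite.

For a chain $F$ and $0\le i\le n$, write
$$Z_i^m=F^{2m}_{n-i},\qquad E_i^m=F^{2m+1}_i.$$
Thus $Z_i^m$ decreases with $i$ and $E_i^m$ increases with $i$. The chain condition says that, for all $i$ and $m$,
$$U=Z_i^m\oplus E_i^m=E_i^m\oplus Z_i^{m+1}.\tag{1}$$

Let $Y_i=[Z_i,E_i]$. This map is invertible, because by (1) it carries the decomposition $V=\bigoplus_m(Z_i^mt^m\oplus E_i^mt^m)$ isomorphically, summand by summand, onto the decomposition $V=\bigoplus_m(Z_i^mt^m\oplus E_i^mt^{m+1})$. Note that $Y_0$ is the identity and $Y_n$ is multiplication by $t$. So each chain defines a representation
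$$\rho_F\colon\Gamma\to GL(V),\qquad \rho_F(y_i)=Y_i.$$

We will use the modular law for subspaces: if $A\subset C$, then $C\cap(A+B)=A+(C\cap B)$.

**Lemma 1.** *For $1\le i\le n$, put*
$$H_i^m=Z_i^m+E_{i-1}^m,\qquad L_i^m=E_i^m\cap Z_{i-1}^{m+1}.$$
*Then $H_i^m$ is a hyperplane, $L_i^m$ is a line,*
$$U=H_i^m\oplus L_i^m=H_i^m\oplus L_i^{m-1},\tag{2}$$
*and $\rho_F(x_i)=[H_i,L_i]$.*

*Proof.* By the second splitting in (1) and the modular law,
$$E_i^m=E_{i-1}^m\oplus L_i^m,\qquad Z_{i-1}^m=Z_i^m\oplus L_i^{m-1}.$$
So $L_i^m$ is a line. Substituting these into $U=Z_i^m\oplus E_i^m$ and $U=Z_{i-1}^m\oplus E_{i-1}^m$ gives (2).

The maps $Y_{i-1}$ and $Y_i$ agree on $H_i^mt^m$, since both fix $Z_i^mt^m$ pointwise and both multiply $E_{i-1}^mt^m$ by $t$. For $u\in L_i^m$ we have $Y_i(ut^m)=ut^{m+1}=Y_{i-1}(ut^{m+1})$. Hence $\rho_F(x_i)=Y_{i-1}^{-1}Y_i=[H_i,L_i]$. ∎

## 3. The full twist and the positive crossings

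Define the *delay* $D$ on chains by $(DF)^j=F^{j-2}$. It conjugates each $Y_i$ by $t=\rho_F(y_n)$, so $\rho_{DF}(w)=t\,\rho_F(w)\,t^{-1}$ for all $w\in\Gamma$. That is,
$$\rho_{DF}=\rho_F\circ\Delta^2.\tag{3}$$
A positive crossing is also realized by an operation on chains, and this operation looks only backwards.

**Lemma 2.** *For $1\le i\le n-1$ there is a map $S_i$ from chains to chains such that $\rho_{S_iF}=\rho_F\circ\sigma_i$. It commutes with $D$, and $(S_iF)^j$ depends only on $F^{j-1}$ and $F^j$.*

*Proof.* Write $H^m=H_i^m$ and $L^m=L_i^m$. For every $m$, replace $E_i^m$ and $Z_i^m$ by
$$\widetilde E_i^m=E_{i+1}^m\cap H^m,\qquad \widetilde Z_i^m=Z_{i+1}^m+L^{m-1},$$
and keep all the other subspaces. Call the result $S_iF$. This rule commutes with $D$. It has the stated dependence because $H^m$ is determined by $F^{2m},F^{2m+1}$, and $L^{m-1}$ is determined by $F^{2m-1},F^{2m}$.

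The hyperplane $H^m$ contains $E_{i-1}^m$, but by (2) it does not contain $E_{i+1}^m\supset L^m$. The line $L^{m-1}$ lies in $Z_{i-1}^m$, but by (2) it does not lie in $Z_{i+1}^m\subset H^m$. So every term of $S_iF$ is a flag.

By (1) and the modular law,
$$Z_{i+1}^m+\widetilde E_i^m=H^m,\qquad E_{i+1}^m\cap\widetilde Z_i^{m+1}=L^m.\tag{4}$$
Together with (2), this gives
$$\widetilde Z_i^m+\widetilde E_i^m=H^m+L^{m-1}=U,\qquad \widetilde E_i^m\cap\widetilde Z_i^{m+1}=H^m\cap L^m=0.$$
The dimensions are complementary, so (1) holds for $S_iF$. Thus $S_iF$ is a chain.

The left sides in (4) are the spaces $H_{i+1}^m$ and $L_{i+1}^m$ of the new chain. By Lemma 1,
$$\rho_{S_iF}(x_{i+1})=\rho_F(x_i)=\rho_F(\sigma_i(x_{i+1})).$$
For $j\neq i$, the operator $Y_j$ is unchanged and $\sigma_i$ fixes $y_j$. So $\rho_{S_iF}$ and $\rho_F\circ\sigma_i$ agree on $x_{i+1}$ and on all $y_j$ with $j\ne i$. These elements generate $\Gamma$, since $y_i=y_{i+1}x_{i+1}^{-1}$. ∎

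## 4. A chain fixed by the braid

For $\beta=\Delta^2\sigma_{i_1}\cdots\sigma_{i_\ell}$, put $\Psi=S_{i_\ell}\cdots S_{i_1}D$. By (3) and Lemma 2,
$$\rho_{\Psi F}=\rho_F\circ\beta.\tag{5}$$
Moreover, $\Psi$ commutes with $D$, and $(\Psi F)^j$ depends only on $F^{j-\ell-2},\dots,F^{j-2}$. The equation $\Psi F=F$ is therefore a recursion. The delay of two steps, which comes from the full twist, leaves room to start it.

**Lemma 3.** *There is a chain $F$ with $\Psi F=F$.*

*Proof.* First, any two flags $P,Q$ have a common opposite $R$. To construct it, obtain $R_d$ from $R_{d-1}$ by adding a vector outside the two hyperplanes $R_{d-1}+P_{n-d}$ and $R_{d-1}+Q_{n-d}$. This is possible because a vector space is never the union of two proper subspaces.

Any sequence $(F^j)_{j\le k}$ with consecutive flags opposite extends to a chain, by alternating its last two terms. It therefore determines the flags $(\Psi F)^j$ for $j\le k+2$, independently of the extension, and consecutive ones among these are opposite.

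Start with any such sequence $(F^j)_{j\le0}$. It determines $(\Psi F)^2$. Choose $F^1$ opposite to both $F^0$ and $(\Psi F)^2$, and define recursively
$$F^j=(\Psi F)^j\qquad(j\ge2).$$
Each new flag is opposite to its predecessor. For $j=2$ this holds by the choice of $F^1$. For $j\ge3$ it holds because the two flags are $(\Psi F)^{j-1}$ and $(\Psi F)^j$. We obtain a chain $F$ that agrees with $\Psi F$ at all indices $j\ge2$.

The chain $D^{-k}F$ then agrees with its image under $\Psi$ at all indices $j\ge2-2k$. There are only finitely many flags, so as $k\to\infty$ some subsequence of these chains is eventually constant at each index. Its limit is a chain. The limit is fixed by $\Psi$, because each term of the image of a chain depends on only finitely many of its terms. ∎

## 5. Proof of the theorem

Let $K$ be the closure of $\beta$, and let $F$ be a chain fixed by $\Psi$. By (5) we have $\rho_F\circ\beta=\rho_F$. By (B), $\rho_F$ descends to a representation $\rho\colon G\to GL(V)$ of the link group.

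Let $V_N=\bigoplus_{|m|\le N}Ut^m$, which has dimension $n(2N+1)$. Each $Y_i^{\pm1}$ maps $V_N$ into $V_{N+1}$. By Lemma 1, $\rho(x_i)$ fixes pointwise the subspace $\bigoplus_{|m|\le N}H_i^mt^m$, which has codimension $2N+1$ in $V_N$.

Suppose that $k$ meridians generate $G$. Choose $c$ so that each of them has the form $w^{-1}x_i^{\pm1}w$, where $w$ is a word of length at most $c$ in $y_1^{\pm1},\dots,y_n^{\pm1}$. Such a meridian fixes $v$ exactly when $\rho(x_i)$ fixes $\rho(w)v$. Since $\rho(w)V_N\subset V_{N+c}$, the vectors of $V_N$ fixed by this meridian form a subspace of codimension at most $2(N+c)+1$.

A vector fixed by all $k$ meridians is fixed by $G$, hence by $\rho(y_n)=t$. It is a Laurent polynomial, so it must be zero. Therefore
$$n(2N+1)\le k(2N+2c+1)\qquad\text{for all }N\ge0.$$
Letting $N\to\infty$ gives $k\ge n$. With (A), we conclude that
$$n\le\operatorname{mr}(K)\le\operatorname{bridge}(K)\le\operatorname{braid}(K)\le n.$$

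Finally, $T(p,q;r,s)$ is the closure of the $p$-braid
$$(\sigma_1\cdots\sigma_{p-1})^q(\sigma_1\cdots\sigma_{r-1})^{rs}=\Delta^2(\sigma_1\cdots\sigma_{p-1})^{q-p}(\sigma_1\cdots\sigma_{r-1})^{rs}.$$
For $q>p$ and $s\ge0$ it is thus twist positive on $p$ strands, and its bridge index is $p$. ∎

**Example.** For $n=2$, a flag is one of the three lines in $\mathbb F_2^2$, opposite means distinct, and $(S_1F)^j=F^{j-1}$. For $k\ge1$, a chain fixed by $S_1^k$ is a $k$-periodic sequence of lines with consecutive terms distinct. One exists exactly when $k\ge2$, which is exactly when $T(2,k)$ has bridge index two. In particular, a half twist would not suffice in the theorem.
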